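\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NF}{NF}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\numberwithin{equation}{section}


\begin{document}
\title[A short proof of the full rank inequalities]{A short proof of the full rank inequalities for 2-marked Durfee symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann and Kane showed that, for $t>7$ coprime to $6$ and $n$ large, the number of $2$-marked Durfee symbols of $n$ with full rank $r$ modulo $t$ decreases strictly for $0\leq r\leq\frac{t-1}{2}$, apart from a tie between $r=1$ and $r=2$. We give a short proof which uses neither their inequalities for Dyson's rank nor mock modularity. One residue supplies the main term, and the theorem reduces to the monotonicity of the sine on $[0,\frac{\pi}{2}]$. The proof covers every odd $t\geq 11$ and yields an asymptotic formula for the differences.
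\end{abstract}
\maketitle

\section{Introduction}

Let $p(n)$ count the \emph{partitions} of $n$, that is, the ways of writing $n$ as an unordered sum of positive integers. Dyson \cite{Dyson} attached to each partition its \emph{rank}, the largest part less the number of parts, in order to account for Ramanujan's congruences
$$
p(5n+4)\equiv 0\pmod 5,\qquad p(7n+5)\equiv 0\pmod 7.
$$
Write $N(r,t;n)$ for the number of partitions of $n$ with rank $r$ modulo $t$. As Dyson predicted and Atkin and Swinnerton-Dyer \cite{ASD} proved, neither $N(r,5;5n+4)$ nor $N(r,7;7n+5)$ depends on $r$. Larger moduli behave differently. Starting from Bringmann's asymptotic expansion for ranks \cite{Bringmann}, Bringmann and Kane \cite{BK1} showed that for odd $t\geq 11$ and large $n$
\begin{equation}\label{eqn:rankineq}
N(0,t;n)>N(1,t;n)>\dots>N\left(\tfrac{t-1}{2},t;n\right).
\end{equation}

Andrews \cite{Andrews} generalized partitions to $k$-marked Durfee symbols, and the rank to the \emph{full rank}. Let $\NF_2(m;n)$ count the $2$-marked Durfee symbols of $n$ with full rank $m$, and $\NF_2(r,t;n)$ those with full rank $r$ modulo $t$. Here too there are equidistribution results for small moduli (see \cite{Andrews,Keith}), while for larger moduli the classes are eventually ordered. For $t>7$ with $(t,6)=1$, the following is the main theorem of Bringmann and Kane \cite[Theorem 1.2]{BK2}.

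\begin{theorem}\label{thm:main}
Let $t\geq 11$ be odd, and let $0\leq r<s\leq\frac{t-1}{2}$ with $(r,s)\neq(1,2)$. Then
$$
\NF_2(r,t;n)>\NF_2(s,t;n)
$$
for all sufficiently large $n$.
\end{theorem}

The proof in \cite{BK2} expresses full rank differences as sums of rank differences. These sums are rearranged, in cases depending on $r$ and $t$ modulo $3$, until \eqref{eqn:rankineq} applies to each term. Behind \eqref{eqn:rankineq} lie the transformation law of the rank generating function at every cusp, bounds for Mordell integrals and Kloosterman sums, and the Hardy--Ramanujan circle method.

The proof given here needs none of this. Its inputs are the generating functions recalled in Section \ref{section:Durfee} and the transformation law of Dedekind's $\eta$-function. With
$$
\alpha:=\frac{\pi}{2t},\qquad M(n):=\sqrt{\frac{2}{n}}\,\sin\left(\frac{\pi}{t}\right)\exp\left(\pi\left(1-\frac{6}{t}\right)\sqrt{\frac{2n}{3}}\right),
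$$
we show that, as $n\to\infty$,
\begin{equation}\label{eqn:asymptotic}
\NF_2(r,t;n)-\NF_2(r+1,t;n)=\big(c_r+o(1)\big)\frac{M(n)}{t},
\end{equation}
where
\begin{equation}\label{eqn:cr}
c_r:=\frac{\cos((2r+1)\alpha)}{\cos(3\alpha)}\left(\frac{\sin((2r+1)\alpha)}{\sin(3\alpha)}+(-1)^r\right).
\end{equation}
Both the inequalities and the exceptional pair $(1,2)$ can be read off from \eqref{eqn:cr}. For completeness we also include a proof of the companion result \cite[Theorem 1.3]{BK2} on that pair.

\begin{theorem}\label{thm:identity}
Let $n\geq 0$ and $t\geq 1$.
\begin{enumerate}
\item We have $\NF_2(1;n)=\NF_2(2;n)$, and $\NF_2(1,t;n)=\NF_2(2,t;n)$ if $t$ is odd.
\item If $t$ is even, then $\NF_2(1,t;n)\leq\NF_2(2,t;n)$, with equality exactly when $n\leq\frac{t}{2}$ or $n=\frac{t}{2}+2$.
\end{enumerate}
\end{theorem}

\begin{remarks}
\leavevmode
\begin{enumerate}
\item The case $3\mid t$ of Theorem \ref{thm:main} and the formula \eqref{eqn:asymptotic} are not in \cite{BK2}.
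\item The estimates which we need for Dyson's rank at roots of unity are not new. They follow from \cite[Theorem 1.1]{Bringmann}, and the dominance of $e^{\pm 2\pi i/t}$ is also the reason for \eqref{eqn:rankineq}. If one is willing to quote them, then for $(t,6)=1$ the computation in Section \ref{section:inequalities} is the entire proof. We instead prove them directly.
\item The contour integral used for this is the one Watson \cite{Watson} applied to the third order mock theta functions, and the pole which we pick up is one of those treated in \cite{Bringmann}. Coefficients are extracted by Wright's form of the circle method \cite{Wright}, which Dousse and Mertens \cite{DM} have used for ranks together with mock modularity. The saving here comes from moving the contour past at most one pole, and only for $q$ near $\pm1$.
\end{enumerate}
\end{remarks}

Section \ref{section:Durfee} collects the definitions and generating functions, and Section \ref{section:identity} deduces Theorem \ref{thm:identity} from them. Section \ref{section:growth} contains all of the analysis. Theorem \ref{thm:main} is proved in Section \ref{section:inequalities}.

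\section{Durfee symbols and their generating functions}\label{section:Durfee}

A \emph{$2$-marked Durfee symbol} of $n$ consists of an integer $d\geq 1$ and two rows of integers from $[1,d]$ with total sum $n-d^2$, each entry carrying a mark $1$ or $2$. Entries and marks are non-increasing along each row, and the mark $1$ occurs in the top row. If $\mu$ is the largest top entry marked $1$, then the bottom entries marked $1$ are at most $\mu$ and those marked $2$ are at least $\mu$. If the mark $i$ occurs $T_i$ times in the top row and $B_i$ times in the bottom row, then the \emph{full rank} is $(T_1-B_1-1)+2(T_2-B_2)$.

We work with the Laurent polynomials
$$
A_n(x):=\sum_{m\in\Z}N(m;n)x^m,\qquad F_n(x):=\sum_{m\in\Z}\NF_2(m;n)x^m,
$$
where $N(m;n)$ counts the partitions of $n$ with rank $m$. By \cite[Theorem 10 and Corollary 8]{Andrews},
\begin{equation}\label{eqn:Andrews}
\left(x+x^{-1}-x^2-x^{-2}\right)F_n(x)=A_n(x)-A_n\left(x^2\right).
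\end{equation}
Conjugation of partitions gives $A_n(x^{-1})=A_n(x)$, and hence $F_n(x^{-1})=F_n(x)$.

The generating functions of $A_n$ and $F_n$ have a common shape. Call a rational function $\phi$ \emph{admissible} if it is finite at $1$ and at $\infty$ and all of its poles lie on the unit circle. For such $\phi$ and $|q|<1$, put
$$
S_\phi(q):=\sum_{m\in\Z}(-1)^mq^{\frac{m(3m+1)}{2}}\phi\left(q^m\right),\qquad \frac{S_\phi(q)}{(q)_\infty}=:\sum_{n=0}^\infty a_\phi(n)q^n,
$$
where $(q)_\infty:=\prod_{j\geq1}(1-q^j)$. For $|x|=1$ and $x\neq\pm1$ we have
\begin{align}
A_n(x)&=a_\phi(n)\quad\text{for}\quad\phi(y)=\frac{1-x}{1-xy},\label{eqn:Agen}\\
F_n(x)&=a_\phi(n)\quad\text{for}\quad\phi(y)=\frac{-(1-y)^2}{(1-xy)(1-x^{-1}y)(1-x^2y)(1-x^{-2}y)}.\label{eqn:Fgen}
\end{align}
The first is the classical formula for the rank (see \cite[Section 7]{Garvan}). The second becomes the formula of \cite[Theorems 3 and 10]{Andrews} when the terms $m$ and $-m$ are combined.

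\section{The residue classes $1$ and $2$}\label{section:identity}

The following is the argument used for even $t$ in \cite[Section 4]{BK2}, phrased so that it applies to every $t$.

\begin{proof}[Proof of Theorem \ref{thm:identity}]
The constant terms in \eqref{eqn:Andrews} give $2\NF_2(1;n)-2\NF_2(2;n)=0$. Summing instead the coefficients of all $x^m$ with $t\mid m$, we find that
$$
2\NF_2(1,t;n)-2\NF_2(2,t;n)=\sum_{t\mid m}N(m;n)-\sum_{t\mid 2m}N(m;n).
$$
The right-hand side is $0$ for odd $t$ and $-N(h,t;n)$ for $t=2h$. A partition of $n\leq h$ has rank less than $h$ in absolute value. For $n=h+2$ the only ranks of absolute value at least $h$ are $\pm(h+1)$, which differ from $h$ in parity. So $N(h,t;n)=0$ in these cases. Every other $n$ is the size of one of the partitions $(h+m,1^{m-1})$ with $m\geq1$ or $(h+m,2,1^{m-2})$ with $m\geq 2$, and these have rank $h$.
\end{proof}

\section{Growth at roots of unity}\label{section:growth}

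From now on $t\geq 11$ is a fixed odd integer and $\zeta:=e^{2\pi i/t}$. This section shows that only a pole at $\zeta^{\pm1}$ can contribute to the main term.

\begin{proposition}\label{prop:growth}
As $n\to\infty$, the following hold.
\begin{enumerate}
\item If $\phi(y)=\frac{1-\zeta}{1-\zeta y}$, then $a_\phi(n)\sim M(n)$.
\item If $\phi$ is admissible and its poles are among $\zeta^2,\zeta^3,\dots,\zeta^{t-2}$, then $a_\phi(n)=o(M(n))$.
\end{enumerate}
\end{proposition}

Throughout, $z$ is a complex number with $\eps:=\re z\in(0,\frac12)$, and $Y:=\re\frac1z\leq\frac1\eps$. By \emph{the sector} we mean the region $|\im z|\leq 2\eps$, or equivalently $Y\geq\frac{1}{5\eps}$. We first record two standard facts about $(q)_\infty$.

\begin{lemma}\label{lem:eta}
\leavevmode
\begin{enumerate}
\item If $q=e^{-2\pi z}$ and $z\to0$ in the sector, then $(q)_\infty^{-1}\sim\sqrt z\,e^{\pi/(12z)}$.
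\item Every $q$ with $|q|=e^{-2\pi\eps}$ can be written as $q=e^{2\pi ih/k-2\pi z}$, with $k\geq1$ and $(h,k)=1$, in such a way that $(q)_\infty^{-1}=O\big(e^{\pi Y/(12k^2)}\big)$ with an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=e^{2\pi i\tau}$ and $\eta(\tau):=e^{\pi i\tau/12}(q)_\infty$. We use that $\eta(i/z)=\sqrt z\,\eta(iz)$ and that $(\im\tau)^{1/4}|\eta(\tau)|$ is invariant under $\mathrm{SL}_2(\Z)$ (see \cite[Chapter 3]{Apostol}). The first fact gives (1). For (2), choose $\gamma\in\mathrm{SL}_2(\Z)$ with bottom row $(k,-h)$, $k\geq0$, such that $\im\gamma\tau\geq\frac{\sqrt3}{2}$. Then $k\neq0$, because $\im\tau=\eps<\frac12$. Writing $\tau=\frac hk+iz$, we have $\im\gamma\tau=Y/k^2$ and
\[
|(q)_\infty|^{-1}\leq|\eta(\tau)|^{-1}\leq|\eta(\gamma\tau)|^{-1}=O\big(e^{\pi Y/(12k^2)}\big).\qedhere
\]
\end{proof}

The cancellation in $S_\phi$ is captured by the residue theorem.

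\begin{lemma}\label{lem:contour}
Fix $k\in\{1,2\}$, $\nu\in\Z$, $b>0$, and an admissible $\psi$ which is finite at $e^{\pm2\pi ib}$. Put
$$
g(w):=e^{-\pi zw(3w+1)}\psi\left(e^{-2\pi zw}\right),\qquad G(w):=\frac{\pi g(w)}{k\sin(\pi(w-\nu)/k)}.
$$
Then, as $z\to0$ in the sector,
$$
\sum_{\ell\in\Z}(-1)^\ell g(k\ell+\nu)=-\sum_\theta\Res_{w=i\theta/z}G(w)+O\left(\eps^{-\frac12}e^{\pi\left(3b^2-\frac bk\right)Y}\right),
$$
where $\theta$ runs over the numbers in $(-b,b)$ for which $e^{-2\pi i\theta}$ is a pole of $\psi$.
\end{lemma}

\begin{proof}
Integrate $G$ around the strip $|\im w|\leq bY$. The poles inside are the points $k\ell+\nu$, with residues $(-1)^\ell g(k\ell+\nu)$, and the points $i\theta/z$ of the statement, whose imaginary parts are $\theta Y\neq0$. Because of the Gaussian factor, the vertical segments $\re w=\pm(L+\frac12)$ contribute nothing as the integer $L$ tends to infinity. On the boundary lines $w=u\pm ib/z$, $u\in\R$, we have
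$$
\left|e^{-\pi zw(3w+1)}\right|=e^{3\pi b^2Y-\pi\eps u(3u+1)},\qquad\left|\sin\frac{\pi(w-\nu)}{k}\right|\geq\sinh\frac{\pi bY}{k}.
$$
The remaining factor $\psi(e^{-2\pi zu}e^{\mp2\pi ib})$ is bounded uniformly in $u$ and $z$. Indeed, if $\eps|u|$ is small, then its argument is near $e^{\mp2\pi ib}$, since $|z|\leq\sqrt5\,\eps$; otherwise its argument stays away from the unit circle. As $Y\to\infty$ and $\int_\R e^{-\pi\eps u(3u+1)}\,du=O(\eps^{-1/2})$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:growth}]
Let $C:=2\sin(\frac\pi t)$ in case (1) and $C:=0$ in case (2), and put
$$
\beta:=\frac{\pi}{12}\left(1-\frac6t\right)^2.
$$
We estimate $S_\phi(q)/(q)_\infty$ on the circle $|q|=e^{-2\pi\eps}$ as $\eps\to0$, calling a term \emph{negligible} if it is $O(e^{\kappa\beta/\eps})$ for a fixed $\kappa<1$. The exponents in the two lemmas combine according to
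\begin{equation}\label{eqn:square}
\frac{\pi}{12k^2}+\pi\left(3b^2-\frac bk\right)=\frac{\pi}{12}\left(\frac1k-6b\right)^2.
\end{equation}

\smallskip
\noindent\emph{The major arc.} This consists of the points $q=e^{-2\pi z}$ with $z$ in the sector. Apply Lemma \ref{lem:contour} with $k=1$, $\nu=0$, $\psi=\phi$, and $b=\frac{3}{2t}$, so that the left-hand side is $S_\phi(q)$. After division by $(q)_\infty$ the error term is negligible, by Lemma \ref{lem:eta} (1), \eqref{eqn:square}, and $0<1-\frac9t<1-\frac6t$. In case (2) there is no residue. In case (1) there is exactly one, at $\theta=\frac1t$, and
$$
-\Res_{w=i/(tz)}G(w)=-\frac{\pi e^{3\pi/(t^2z)-\pi i/t}}{i\sinh(\pi/(tz))}\cdot\frac{1-\zeta}{2\pi z}\sim\frac Cz\,e^{\pi\left(\frac3{t^2}-\frac1t\right)\frac1z}.
$$
In both cases, therefore, uniformly on the major arc,
\begin{equation}\label{eqn:major}
\frac{S_\phi(q)}{(q)_\infty}=\big(C+o(1)\big)z^{-\frac12}e^{\beta/z}+\text{a negligible term}.
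\end{equation}

\smallskip
\noindent\emph{The rest of the circle.} We claim that here $S_\phi(q)/(q)_\infty$ is negligible. Write $q$ as in Lemma \ref{lem:eta} (2).

Suppose first that $k\geq3$ or that $z$ is outside the sector. Then $Y/k^2\leq\frac1{5\eps}$. Moreover $S_\phi(q)$ is bounded by a fixed power of $1/\eps$, since for $m\neq0$ the point $q^m$ has distance at least $1-|q|$ from the unit circle. The claim follows because $\frac15<\frac{25}{121}\leq(1-\frac6t)^2$.

Off the major arc, the only other possibility is that $k=2$ and $q=-e^{-2\pi z}$ with $z$ in the sector. For $\nu\in\{0,1\}$, the term $m=2\ell+\nu$ of $S_\phi(q)$ is then $(-1)^{\ell+\nu}g(2\ell+\nu)$, where $g$ is formed from $\psi(y)=\phi((-1)^\nu y)$. As $t$ is odd, the poles of $\psi$ are $2t$-th roots of unity other than $1$. Hence Lemma \ref{lem:contour} applies with $k=2$ and $b=\frac1{3t}$, and there is no residue. The claim now follows from \eqref{eqn:square} and $0<\frac12-\frac2t<1-\frac6t$.

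\smallskip
\noindent\emph{Cauchy's formula.} Choose $\eps$ so that $\beta/\eps=2\pi n\eps$, and call this common value $\lambda$. Then $2\lambda=\pi(1-\frac6t)\sqrt{2n/3}$ and $|q|^{-n}=e^\lambda$. On the major arc $z=\eps(1+iv)$ with $|v|\leq2$, and
$$
\frac\beta z+2\pi nz=2\lambda-\frac{\lambda v^2}{1+iv}.
$$
Cauchy's formula and \eqref{eqn:major} thus give, for some $\kappa<1$,
$$
a_\phi(n)=\sqrt\eps\,e^{2\lambda}\int_{-2}^2\frac{C+o(1)}{\sqrt{1+iv}}\,e^{-\frac{\lambda v^2}{1+iv}}\,dv+O\left(e^{(1+\kappa)\lambda}\right).
$$
The integrand is $O(e^{-\lambda v^2/5})$. Replacing $v$ by $v/\sqrt\lambda$ and using dominated convergence, we see that the integral is $(C+o(1))\sqrt{\pi/\lambda}$. Since $\pi\eps/\lambda=\frac1{2n}$, we obtain $a_\phi(n)=(C+o(1))e^{2\lambda}/\sqrt{2n}$, as required.
\end{proof}

\section{Inequalities between full ranks}\label{section:inequalities}

We now insert Proposition \ref{prop:growth} into the finite Fourier expansion of $\NF_2(r,t;n)$.

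\begin{proof}[Proof of Theorem \ref{thm:main}]
By orthogonality,
\begin{equation}\label{eqn:Fourier}
\NF_2(r,t;n)-\NF_2(r+1,t;n)=\frac1t\sum_{x^t=1,\ x\neq1}\left(x^{-r}-x^{-r-1}\right)F_n(x).
\end{equation}
Here $x^2\neq 1$, as $t$ is odd. So by \eqref{eqn:Fgen} and Proposition \ref{prop:growth} (2) we have $F_n(x)=o(M(n))$ unless $x$ or $x^2$ equals $\zeta^{\pm1}$. This leaves the four points $x=e^{\pm4i\alpha}$ and $x=-e^{\pm2i\alpha}$. By \eqref{eqn:Agen} and Proposition \ref{prop:growth}, we have $A_n(\zeta^{\pm1})\sim M(n)$, while $A_n(\zeta^j)=o(M(n))$ for $2\leq j\leq t-2$. Therefore \eqref{eqn:Andrews} yields
\begin{align*}
F_n\left(e^{\pm4i\alpha}\right)&\sim\frac{M(n)}{2\cos(4\alpha)-2\cos(8\alpha)}=\frac{M(n)}{4\sin(2\alpha)\sin(6\alpha)},\\
F_n\left(-e^{\pm2i\alpha}\right)&\sim\frac{M(n)}{2\cos(2\alpha)+2\cos(4\alpha)}=\frac{M(n)}{4\cos(\alpha)\cos(3\alpha)}.
\end{align*}
The sum of $x^{-r}-x^{-r-1}$ over the first pair of points is $4\sin(2\alpha)\sin((4r+2)\alpha)$, and over the second it is $4(-1)^r\cos(\alpha)\cos((2r+1)\alpha)$. Hence \eqref{eqn:Fourier} equals
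$$
\left(\frac{\sin((4r+2)\alpha)}{\sin(6\alpha)}+(-1)^r\frac{\cos((2r+1)\alpha)}{\cos(3\alpha)}+o(1)\right)\frac{M(n)}{t},
$$
which is \eqref{eqn:asymptotic} by the double angle formula.

For $0\leq r\leq\frac{t-3}2$ the angle $(2r+1)\alpha$ lies in $(0,\frac\pi2)$, where the cosine is positive and the sine is positive and increasing. Thus \eqref{eqn:cr} shows that $c_r>0$ for even $r$, that $c_1=0$, and that $c_r>0$ for odd $r\geq3$. Summing \eqref{eqn:asymptotic} over consecutive classes gives
$$
\NF_2(r,t;n)-\NF_2(s,t;n)=\big(c_r+\dots+c_{s-1}+o(1)\big)\frac{M(n)}t
$$
for $0\leq r<s\leq\frac{t-1}{2}$, and $c_r+\dots+c_{s-1}>0$ unless $(r,s)=(1,2)$.
\end{proof}

\begin{remark}
The same argument with $A_n$ in place of $F_n$ gives
$$
N(r,t;n)-N(s,t;n)\sim\frac2t\left(\cos\frac{2\pi r}t-\cos\frac{2\pi s}t\right)M(n)
$$
for $0\leq r<s\leq\frac{t-1}2$. This recovers \eqref{eqn:rankineq} for large $n$, though without the explicit thresholds of \cite{BK1}.
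\end{remark}

\end{document}
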